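\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Tx}{^{\mathrm{Tx}}}
\newcommand{\Rx}{^{\mathrm{Rx}}}
\newcommand{\Inc}{^{\mathrm{Inc}}}
\newcommand{\PN}{\mathrm{PN}}

\begin{document}
\title{Rate Distortion for Gaussian Sums over Trees: A Chain-Rule Proof of the Incremental-Distortion Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent Gaussian vectors are observed at the nodes of a tree, and a sink wants their weighted sum within mean-square distortion $D$. Yang, Grover and Kar bounded the sum rate from below in terms of the distortion added on each link, using a transportation inequality for Gaussian-smoothed distributions. We give a short proof that needs only the chain rule and the maximum-entropy property of the Gaussian. It covers interactive schemes, and it reduces the error term from $\mathcal{O}(\sqrt D)$ to $\mathcal{O}(D)$. The original statement has a slip in the constants of its error term, and we show that it is false as printed. Our bound implies the corrected statement for every $D$, and the printed statement for small $D$. We also prove the matching inner bound, with a second-moment computation in place of typicality.
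\end{abstract}

\section{Introduction}
Information that crosses a cascade of noisy stages is gradually lost~\cite{PW_diss}. A similar loss occurs on noiseless links when a sum is computed inside a network. Each relay adds its own data to what it has received and quantizes the result, and the quantization errors pile up on the way to the sink. Cut-set bounds miss this effect, because they let every link spend the whole distortion budget.

How many bits does the accumulation cost? Yang, Grover and Kar~\cite{YGK} answered this question at high resolution for independent Gaussian sources on a tree with $n$ links. Their main result, the incremental-distortion-based outer bound~\cite[Theorem~2]{YGK}, says that a link carrying a partial sum of variance $\sigma^2$ costs about $\frac12\log(\sigma^2/d)$ bits, where $d$ is the distortion \emph{added on that link}. The added distortions sum to at most $D$, so the best allocation is about $D/n$ per link.

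The obstacle in the proof is that a relay quantizes an estimate whose distribution is unknown. In~\cite{YGK}, this distribution is compared with a Gaussian in relative entropy, and the comparison is then converted into a bound on differential entropy. We avoid the distribution altogether. We measure what the relay's messages reveal about two exactly Gaussian vectors, its own observation and the true sum of its descendants' observations. The chain rule then leaves two second moments to compute.

The contributions are as follows:
\begin{itemize}
\item we prove the outer bound in this way, for all schemes in the model of~\cite{YGK}, with a smaller error term (Theorem~\ref{thm:outer});
\item we show that the constants printed in~\cite[Theorem~2]{YGK} need a correction, and that our bound implies the corrected theorem (Section~\ref{sec:compare});
\item we give a short proof of the inner bound~\cite[Theorem~4]{YGK}, so that the optimal sum rate is determined to within $\mathcal{O}(D)$ (Theorem~\ref{thm:inner}).
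\end{itemize}
No result of~\cite{YGK} is used in the proofs.

\subsection{Related Works}
Cuff, Su and El Gamal~\cite{CSE} studied the two-link cascade. They compared recompression at the relay with plain forwarding, and we use both strategies. The communication model and the cut-set bounds for larger networks come from Su and El Gamal~\cite{SE}.

The closest work is~\cite{YGK}, to which we owe the notion of incremental distortion, the accumulation identity with its Pythagorean proof, and the form of both bounds. The converse there rests on an inequality of Wu~\cite[Lemma~3.4.2]{RS}; related continuity estimates for entropy are developed in~\cite{PW_wass}. That route needs a node's estimate of its descendants' sum to be independent of its own observation. Independence holds when messages travel only toward the sink. It can fail when a node talks to its children, which the model permits.

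Our tools are standard. Splitting a rate into information about a source and information conditional on that source is familiar from the Gaussian CEO problem~\cite{Oohama}. Expanding a joint entropy in two orders and bounding a conditional term by a second moment is also a known device; a calculation of this kind for Gaussian-smoothed vectors is recorded in an untypeset note in the arXiv source of~\cite{PW_wass}. We handle interaction with the rectangle property of communication protocols~\cite{KN}. For the inner bound we use Sakrison's spherical codes~\cite{Sakrison}, whose insensitivity to the input distribution is known from Lapidoth~\cite{Lapidoth} and from Kipnis and Reeves~\cite{KR}.

Section~\ref{sec:model} describes the model, Section~\ref{sec:outer} presents the outer bound, and Section~\ref{sec:inner} presents the inner bound. The Appendix contains the complete proofs for Section~\ref{sec:outer}.

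\subsection{Notation and Preliminary Results}
Logarithms are to base $2$. Bold letters denote vectors in $\mathbb{R}^N$, and $|\cdot|$ is Euclidean length. For random vectors we write
\[
\langle\ba,\bb\rangle=\tfrac1N\E[\ba^\top\bb],\qquad \|\ba\|^2=\langle\ba,\ba\rangle .
\]
We use freely that $\ba-\E[\ba|V]$ is orthogonal to every square-integrable function of $V$.

The tree has nodes $v_0,\dots,v_n$ and root $v_0$. The parent of $v_i$ is $v_{\PN(i)}$. The set $\mathcal{C}_i$ indexes the children of $v_i$, and $\mathcal{S}_i$ indexes $v_i$ together with all its descendants.

We need two classical facts. The second is used only for the inner bound.

\begin{lemma}[Maximum entropy {\cite[Ch.~8]{CT}}]\label{lem:maxent}
If $\bb$ is a function of $V$, then
$h(\ba|V)\le\frac N2\log\left(2\pi e\|\ba-\bb\|^2\right)$.
\end{lemma}

\begin{lemma}[Spherical codes \cite{Sakrison}, see also \cite{KR}]\label{lem:sphere}
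Fix $Q\ge0$, and draw $2^{\lceil NQ\rceil}$ independent uniform unit vectors in $\mathbb{R}^N$. As $N\to\infty$, their largest inner product with a fixed unit vector tends in probability, and hence in mean, to $\sqrt{1-2^{-2Q}}$.
\end{lemma}

\section{System Model and Problem Formulation}\label{sec:model}
The model is that of~\cite{YGK}. The \emph{input} of node $v_i$ consists of an observation $\bx_i\sim\mathcal{N}(\mathbf{0},\mathbf{I}_N)$ and any private randomness, all mutually independent. The sink $v_0$ wants $\by=\sum_{i=1}^n w_i\bx_i$, where $w_1,\dots,w_n\neq0$. We put $w_0=0$ and
\[
\by_i=\sum_{j\in\mathcal{S}_i}w_j\bx_j,\qquad \sigma_i^2=\sum_{j\in\mathcal{S}_i}w_j^2 .
\]

A \emph{scheme} follows a fixed finite schedule. In each slot, a prescribed node sends a binary string of prescribed length to a prescribed neighbor. The string is a function of the sender's input and of the strings it has received so far. Links may be used repeatedly and in both directions.

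Let $I_i$ consist of the input of $v_i$ and all strings that it sends or receives. Let $M_i$ consist of all strings that it sends, to its parent or to its children, and let $NR_i$ be their total length. The sum rate is $R=\sum_{i=0}^nR_i$. The sink outputs a function $\widehat{\by}$ of $I_0$, and the distortion is $\|\by-\widehat{\by}\|^2$. We write $R^*(D)$ for the infimum of $R$ over all $N$ and all schemes with distortion at most $D$.

Induction on the time slot gives the following \emph{replay property}: for any set of nodes, their inputs and the strings entering the set determine $I_j$ for every $v_j$ in the set.

The MMSE estimates of $\by_i$ at $v_i$ and at its parent are
\[
\bs_i=\E[\by_i|I_i],\qquad \br_i=\E[\by_i|I_{\PN(i)}].
\]
The transmitter, receiver and incremental distortions are
\[
D_i\Tx=\|\by_i-\bs_i\|^2,\qquad D_i\Rx=\|\by_i-\br_i\|^2,\qquad D_i\Inc=\|\bs_i-\br_i\|^2 .
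\]
The first is defined for $i=0$ as well, where it is the MMSE of $\by$ at the sink. By linearity,
\begin{equation}\label{eq:lin}
\bs_i=w_i\bx_i+\sum_{k\in\mathcal{C}_i}\br_k .
\end{equation}

\section{Main Results: An Outer Bound from the Chain Rule}\label{sec:outer}
\subsection{Accumulation of Distortion}
We first recover~\cite[Theorem~1]{YGK}.

\begin{theorem}[Distortion Accumulation]\label{thm:acc}
Every scheme satisfies $D_i\Rx=D_i\Tx+D_i\Inc$ for $i\ge1$, and
\begin{equation}\label{eq:acc}
D_i\Tx=\sum_{j\in\mathcal{S}_i\setminus\{i\}}D_j\Inc\qquad\text{for } i\ge0 .
\end{equation}
In particular, if the distortion is at most $D$, then $\sum_{i=1}^nD_i\Inc=D_0\Tx\le D$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:acc}.
\end{IEEEproof}

\subsection{The Outer Bound}
For $i\ge1$ and $t\ge0$, define
\begin{equation}\label{eq:phi}
\varphi_i(t)=\log\left(1+\frac{t}{w_i^2}+\frac{t}{\sigma_i^2}\right)\le\frac{2t\log e}{w_i^2}.
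\end{equation}

\begin{theorem}[Outer Bound]\label{thm:outer}
In every scheme, each node $v_i$ with $i\geq1$ satisfies
\begin{equation}\label{eq:node}
R_i\ge\frac12\left[\log\frac{\sigma_i^2}{D_i\Inc}-\varphi_i(D_i\Tx)\right].
\end{equation}
Consequently, every scheme with distortion at most $D$ satisfies
\begin{align}
R&\ge\frac12\sum_{i=1}^n\left[\log\frac{\sigma_i^2}{D_i\Rx-D_i\Tx}-\varphi_i(D_i\Tx)\right]\label{eq:sum}\\
&\ge\inf_{\substack{d_1,\dots,d_n>0\\ d_1+\dots+d_n\le D}}\ \frac12\sum_{i=1}^n\Bigg[\log\frac{\sigma_i^2}{d_i}-\varphi_i\Bigg(\sum_{j\in\mathcal{S}_i\setminus\{i\}}d_j\Bigg)\Bigg]\label{eq:opt}\\
&\ge\frac12\log\frac{\prod_{i=1}^n\sigma_i^2}{(D/n)^n}-\frac12\sum_{i=1}^n\varphi_i(D).\label{eq:closed}
\end{align}
\end{theorem}

\textit{Proof Sketch:} Let $\bu=\by_i-w_i\bx_i$ be the true sum over the descendants of $v_i$. Once their inputs and the messages of $v_i$ are given, $\bs_i$ is a known translate of $w_i\bx_i$. The chain rule turns this into
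\[
NR_i\ge h(\bu)+h(w_i\bx_i)-h(\bs_i-\br_i)-h(\bu-\alpha\bs_i)
\]
for any constant $\alpha$. The two positive terms are entropies of Gaussians, and the two negative terms are bounded by second moments. Appendix~\ref{app:outer} gives the complete proof.

\begin{remark}
The cut-set argument counts only information about the sum $\by_i$, and it gives $\frac12\log(\sigma_i^2/D_i\Rx)$. We count information about both summands. Conditioning on the descendants' inputs makes their quantization errors known, which is why only $D_i\Inc$ remains in the denominator of~\eqref{eq:node}.
\end{remark}

\subsection{Comparison With the Original Statement}\label{sec:compare}
In the arXiv text of~\cite{YGK}, Theorem~2 consists of \eqref{eq:sum}--\eqref{eq:closed} with $\varphi_i$ replaced by
\[
\psi_i(t)=\frac{t}{2w_i^2}+\frac{\log e}{2\sigma_i^2}\sqrt{2t(4\sigma_i^2+t)},
\]
together with the asymptotic forms in which the error terms are written as $\mathcal{O}((D_i\Tx)^{1/2})$ and $n\,\mathcal{O}(D^{1/2})$. The asymptotic forms follow at once from~\eqref{eq:phi}.

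The explicit constants contain two slips. The per-link estimate in~\cite{YGK} subtracts $\psi_i$, but only $\psi_i/2$ is subtracted after summation over the links. Also, the term $t/(2w_i^2)$ is a relative entropy in nats that has not been converted to bits. With both repaired, the error term that the original argument delivers is
\[
\psi_i^*(t)=\frac{t\log e}{w_i^2}+\frac{\log e}{\sigma_i^2}\sqrt{2t(4\sigma_i^2+t)} .
\]
Theorem~\ref{thm:outer} relates to the two versions as follows.
\begin{enumerate}
\item \emph{It implies the corrected theorem for every $D$.} Indeed $\varphi_i\le\psi_i^*$, because $\ln(1+z)\le z$ and $t\le\sqrt{2t(4\sigma_i^2+t)}$.
\item \emph{It implies the printed theorem when $D\le\min_i w_i^4/(2\sigma_i^2)$.} For $t\le w_i^4/(2\sigma_i^2)$ we have
\[
\varphi_i(t)\le\frac{2t\log e}{w_i^2}\le\frac{\sqrt{2t}\,\log e}{\sigma_i}\le\psi_i(t).
\]
\item \emph{The printed theorem is false in general.} With $\psi_i$ in place of $\varphi_i$, the lower bounds \eqref{eq:sum} and \eqref{eq:opt} are both violated by a relay that merely forwards (Appendix~\ref{app:example}).
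\end{enumerate}
The printed form of \eqref{eq:closed} is deduced in~\cite{YGK} from these two false bounds. Outside the range in item~2, we prove it with $\varphi_i$ or $\psi_i^*$ and make no claim about $\psi_i$.

\section{Achievable Rates with Normalized Gaussian Codebooks}\label{sec:inner}
\begin{theorem}[Inner Bound]\label{thm:inner}
Fix $0<d_i\le\sigma_i^2$ for $i=1,\dots,n$. There are schemes, one for each $N$, with
\[
R\le\frac12\sum_{i=1}^n\log\frac{\sigma_i^2}{d_i}+\frac nN,\qquad
\|\by-\widehat{\by}\|^2\le\sum_{i=1}^nd_i+\epsilon_N,
\]
where $\epsilon_N\to0$ as $N\to\infty$.
\end{theorem}

Letting each $d_i$ increase to $D/n$, and using \eqref{eq:phi} and \eqref{eq:closed}, we obtain for $0<D\le n\min_{i\ge1}\sigma_i^2$
\begin{equation}\label{eq:gap}
0\le\frac12\log\frac{\prod_{i=1}^n\sigma_i^2}{(D/n)^n}-R^*(D)\le D\log e\sum_{i=1}^n\frac1{w_i^2}.
\end{equation}

\subsection{The Coding Scheme}
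Put $Q_i=\frac12\log(\sigma_i^2/d_i)$ and $\rho_i=\sqrt{1-d_i/\sigma_i^2}$. Working up from the leaves, define
\[
p_i=w_i^2+\sum_{k\in\mathcal{C}_i}\rho_k^2p_k .
\]
Then $\sigma_i^2-p_i=\sum_{k\in\mathcal{C}_i}\left[(\sigma_k^2-p_k)+d_kp_k/\sigma_k^2\right]$, so by induction
\begin{equation}\label{eq:p}
0\le\sigma_i^2-p_i\le\sum_{j\in\mathcal{S}_i\setminus\{i\}}d_j .
\end{equation}

The codebook of $v_i$, $i\ge1$, consists of $2^{\lceil NQ_i\rceil}$ independent standard Gaussian vectors, each rescaled to length $\rho_i\sqrt{Np_i}$. After hearing from its children, $v_i$ forms
\[
\tilde\bs_i=w_i\bx_i+\sum_{k\in\mathcal{C}_i}\tilde\br_k .
\]
It sends its parent the index of the codeword $\tilde\br_i$ that has the largest inner product with $\tilde\bs_i$. The sink outputs $\tilde\bs_0$. The sum rate is as claimed.

\subsection{Proof of Theorem~\ref{thm:inner}: Two Second Moments}
We average over the codebooks as well as the sources, and let $N\to\infty$.

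\emph{The length of $\tilde\bs_i$.} The summands of $\tilde\bs_i$ are independent, since they depend on disjoint sets of sources and codebooks. Each has an orthogonally invariant law, since the scheme commutes with orthogonal maps. Any two of them, $\ba$ and $\bb$, therefore satisfy $\E(\ba^\top\bb/N)^2=\|\ba\|^2\|\bb\|^2/N\to0$. Moreover $|\tilde\br_k|^2/N=\rho_k^2p_k$, and $|\bx_i|^2/N\to1$ in $L^1$. Hence $|\tilde\bs_i|^2/N\to p_i$ in $L^1$. For $i\ge1$, the rescaled vector $\bar\bs_i=\sqrt{Np_i}\,\tilde\bs_i/|\tilde\bs_i|$ thus satisfies
\[
\|\bar\bs_i-\tilde\bs_i\|^2=\E\left(\sqrt{p_i}-|\tilde\bs_i|/\sqrt N\right)^2\le\E\left|p_i-|\tilde\bs_i|^2/N\right|\to0 .
\]

\emph{The correlation with $\by_i$.} The codebook of $v_i$ is independent of $(\tilde\bs_i,\by_i)$. Given this pair, the law of $\tilde\br_i$ is invariant under the orthogonal maps that fix $\tilde\bs_i$. So
\[
\E[\tilde\br_i\,|\,\tilde\bs_i,\by_i]=\rho_i\,c_{i,N}\,\bar\bs_i ,
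\]
where the constant $c_{i,N}$ is the expected largest inner product in Lemma~\ref{lem:sphere} with $Q=Q_i$. That lemma gives $c_{i,N}\to\rho_i$, and therefore
$\langle\tilde\br_i,\by_i\rangle=\rho_i^2\langle\tilde\bs_i,\by_i\rangle+o(1)$.
By independence,
$\langle\tilde\bs_i,\by_i\rangle=w_i^2+\sum_{k\in\mathcal{C}_i}\langle\tilde\br_k,\by_k\rangle$.
These two relations reproduce the recursion for $p_i$, so $\langle\tilde\bs_i,\by_i\rangle\to p_i$ for every $i$.

At the sink, \eqref{eq:p} now gives
\[
\|\by-\tilde\bs_0\|^2\to\sigma_0^2-2p_0+p_0\le\sum_{i=1}^nd_i .
\]
For each $N$, some fixed choice of codebooks does at least as well as the average. \qed

\section{Conclusions}
The incremental-distortion bound follows from the chain rule and two second moments. The argument is valid at every blocklength and under arbitrary interaction, and it determines $R^*(D)$ to within $\mathcal{O}(D)$. It does not identify the coefficient of $D$ in the gap~\eqref{eq:gap}. It also charges all the bits sent by a node to a single incremental distortion, so it does not address the consensus problem that is treated separately in~\cite{YGK}.

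\appendices
\section{Proofs for Section~\ref{sec:outer}}
For $i\ge1$, let $B_i$ consist of the inputs of the nodes outside $\mathcal{S}_i$. Let $\Pi_i$ consist of all strings exchanged between $v_i$ and its parent.

\subsection{Proof of Theorem~\ref{thm:acc}}\label{app:acc}
We first show that
\begin{equation}\label{eq:rect}
\br_i=\E[\by_i|\Pi_i]=\E[\by_i|B_i,\Pi_i].
\end{equation}
Fix a value $\pi$ of $\Pi_i$. Run each side of the link on its own, feeding it the incoming strings listed in $\pi$. By induction on the time slot, $\Pi_i=\pi$ exactly when both sides produce the outgoing strings listed in $\pi$. Thus $\{\Pi_i=\pi\}$ is the intersection of an event determined by the inputs in $\mathcal{S}_i$ and an event determined by $B_i$. These two groups of inputs therefore remain independent given $\Pi_i$, which proves the second equality in~\eqref{eq:rect}. The first follows from the tower property, because $(B_i,\Pi_i)$ determines $I_{\PN(i)}$ by replay, and $I_{\PN(i)}$ determines $\Pi_i$.

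By~\eqref{eq:rect}, $\bs_i-\br_i$ is a function of $I_i$, so it is orthogonal to $\by_i-\bs_i$. This gives $D_i\Rx=D_i\Tx+D_i\Inc$.

By~\eqref{eq:lin}, $\by_i-\bs_i=\sum_{k\in\mathcal{C}_i}(\by_k-\br_k)$. For distinct children $k$ and $l$, the vector $\by_l-\br_l$ is a function of $(B_k,\Pi_k)$ by replay. By~\eqref{eq:rect} it is orthogonal to $\by_k-\br_k$. Hence
\[
D_i\Tx=\sum_{k\in\mathcal{C}_i}D_k\Rx=\sum_{k\in\mathcal{C}_i}\left(D_k\Tx+D_k\Inc\right),
\]
and \eqref{eq:acc} follows by induction from the leaves. \qed

\subsection{Proof of Theorem~\ref{thm:outer}}\label{app:outer}
Fix $i\ge1$, and drop it from the subscripts of $w,\bx,\sigma,\bs,\br,M$ and $B$. Put $T=D_i\Tx$ and $\bu=\by_i-w\bx$. Let $A$ consist of the inputs of the nodes in $\mathcal{S}_i\setminus\{i\}$, and let $V=(M,B)$. Then $A$, $\bx$ and $B$ are independent, and $\bu$ is a function of $A$. Replay gives two facts.
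\begin{itemize}
\item $V$ determines $I_{\PN(i)}$, and hence $\br$.
\item $(A,V)$ determines $\Pi_k$ for every child $k$. By \eqref{eq:lin} and \eqref{eq:rect}, it therefore determines $\bs-w\bx$.
\end{itemize}

Suppose that $v_i$ is not a leaf. Then
\begin{equation}\label{eq:chain}
\begin{split}
NR_i&\ge H(M)\ge I(A,\bx;M|B)=I(A;V)+I(\bx;V|A)\\
&\ge h(\bu)-h(\bu|V)+h(w\bx)-h(w\bx|A,V)\\
&\overset{(a)}{\ge}h(\bu)+h(w\bx)-h(\bu|V)-h(\bs|\bu,V)\\
&\overset{(b)}{=}h(\bu)+h(w\bx)-h(\bs|V)-h(\bu|\bs,V).
\end{split}
\end{equation}
Step $(a)$ uses the second fact: $h(w\bx|A,V)=h(\bs|A,V)\le h(\bs|\bu,V)$. Step $(b)$ expands $h(\bu,\bs|V)$ in the other order. All these entropies are finite, since each is bounded above by Lemma~\ref{lem:maxent} and $H(M)<\infty$.

Let $\alpha=1-w^2/\sigma^2$, so that $\|\bu\|^2=\alpha\sigma^2$. Apply Lemma~\ref{lem:maxent} to the last two terms of~\eqref{eq:chain}, estimating $\bs$ by $\br$ and $\bu$ by $\alpha\bs$. Since $\bu$ and $w\bx$ are Gaussian, we get
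\begin{equation}\label{eq:ratio}
R_i\ge\frac12\log\frac{\alpha\sigma^2w^2}{D_i\Inc\,\|\bu-\alpha\bs\|^2}.
\end{equation}
The error $\by_i-\bs$ is orthogonal to both $\bs$ and $\bx$. Thus $\langle\by_i,\bs\rangle=\|\bs\|^2=\sigma^2-T$ and $\langle w\bx,\bs\rangle=w^2$, so $\langle\bu,\bs\rangle=\alpha\sigma^2-T$. It follows that
\[
\begin{split}
\|\bu-\alpha\bs\|^2&=\alpha\sigma^2-2\alpha(\alpha\sigma^2-T)+\alpha^2(\sigma^2-T)\\
&=\alpha\left[w^2+(2-\alpha)T\right]
=\alpha w^2\left(1+\frac T{w^2}+\frac T{\sigma^2}\right).
\end{split}
\]
Substituting this in~\eqref{eq:ratio} proves~\eqref{eq:node}.

If $v_i$ is a leaf, then $\bs=w\bx$, $\sigma^2=w^2$ and $T=0$. In this case $NR_i\ge I(\bx;V)=h(w\bx)-h(\bs|V)$, and Lemma~\ref{lem:maxent} gives~\eqref{eq:node} directly.

Summing~\eqref{eq:node} over $i$ and using Theorem~\ref{thm:acc} gives~\eqref{eq:sum}. The choice $d_i=D_i\Inc$ is feasible in~\eqref{eq:opt}, by Theorem~\ref{thm:acc} and because \eqref{eq:node} forces $D_i\Inc>0$. Finally, \eqref{eq:closed} holds because each $\varphi_i$ is increasing and $\prod_id_i\le(D/n)^n$. \qed

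\subsection{A Counterexample to the Printed Constants}\label{app:example}
Take the line $v_2\to v_1\to v_0$ with $w_2=1$ and $w_1=w$ small, and put $d=\frac52w^2$. Node $v_2$ encodes $\bx_2$ with a code whose rate tends to $\frac12\log(1/d)$ and whose MMSE tends to $d$. Such codes exist by Theorems~\ref{thm:outer} and~\ref{thm:inner} with $n=1$. Node $v_1$ forwards the index unchanged, and the sink outputs its MMSE estimate. Then $D_2\Tx=0$ and $D_1\Inc=w^2$. As $N\to\infty$,
\[
D_1\Tx=D_2\Inc\to\tfrac52w^2,\qquad D_0\Tx\to\tfrac72w^2,\qquad R\to\log\frac1{w^2}-\log\frac52 .
\]

With $\psi_i$ in place of $\varphi_i$, the right side of~\eqref{eq:sum} tends to
\[
\log\frac1{w^2}-\frac12\left(\log\frac52+\frac54\right)-\mathcal{O}(w).
\]
Since $\log\frac52>1.32>\frac54$, this exceeds the limit of $R$ when $w$ is small.

For~\eqref{eq:opt}, take $D=D_0\Tx$ and write $d_2=zw^2$. In the limit, the printed bound is at least
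\[
\log\frac1{w^2}-\frac12\max_{0<z<7/2}g(z)-\mathcal{O}(w),\qquad g(z)=\log\left(z\left(\tfrac72-z\right)\right)+\frac z2 .
\]
The function $g$ is concave, with $g(2.24)<2.617$ and $|g'(2.24)|<0.001$. Hence $\frac12\max g<1.31<\log\frac52$, and this bound is also violated for small $w$ and large $N$.

\begin{thebibliography}{99}
\bibitem{PW_diss} Y.~Polyanskiy and Y.~Wu, ``Dissipation of information in channels with input constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1, 2016.
\bibitem{YGK} Y.~Yang, P.~Grover, and S.~Kar, ``Rate distortion for lossy in-network linear function computation and consensus: Distortion accumulation and sequential reverse water-filling,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~8, 2017. Theorem numbers and constants are quoted from arXiv:1601.06224.
\bibitem{CSE} P.~Cuff, H.-I. Su, and A.~El~Gamal, ``Cascade multiterminal source coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009. arXiv:0905.1883.
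\bibitem{SE} H.-I. Su and A.~El~Gamal, ``Distributed lossy averaging,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, 2010. arXiv:0901.4134.
\bibitem{RS} M.~Raginsky and I.~Sason, ``Concentration of measure inequalities in information theory, communications, and coding,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~10, 2013.
\bibitem{PW_wass} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016. arXiv:1504.04419.
\bibitem{Oohama} Y.~Oohama, ``The rate-distortion function for the quadratic Gaussian CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, 1998.
\bibitem{KN} E.~Kushilevitz and N.~Nisan, \emph{Communication Complexity}. Cambridge University Press, 1997.
\bibitem{Sakrison} D.~J. Sakrison, ``A geometric treatment of the source encoding of a Gaussian random variable,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~3, 1968.
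\bibitem{Lapidoth} A.~Lapidoth, ``On the role of mismatch in rate distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~1, 1997.
\bibitem{KR} A.~Kipnis and G.~Reeves, ``Gaussian approximation of quantization error for estimation from compressed data,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~8, 2021. arXiv:2001.03243.
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
\end{thebibliography}
\end{document}
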